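# Predictable sets and the Pinsker algebra of an infinite transformation: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Aaronson and Park that the predictable sets with log-integrable return time form a ring, which generates the maximal zero entropy factor. Only the basic entropy theory of probability preserving transformations is used, and invertibility is not assumed. The method also gives the Pinsker factor of a quasi finite transformation without Poisson suspensions.

## §0 Introduction

Throughout, $(X,\mathcal B,m,T)$ is a conservative, ergodic, measure preserving transformation of a $\sigma$-finite measure space, not necessarily invertible. Sets are identified mod $m$. Write $\mathcal F$ for the sets of finite measure and $\mathcal F_+$ for the non-null ones among them.

A set $A\in\mathcal F$ is *predictable* if $A\in\sigma(T^{-n}A:n\ge1)$. Let $\mathcal P$ denote the collection of these sets.

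- When $m(X)<\infty$, $\mathcal P$ is the largest factor of zero entropy (Pinsker [Pi]).
- When $m(X)=\infty$, this fails, as Krengel's strong generators show (see [AP, §0]). Aaronson and Park [AP, Theorem 5.1] recovered it for *log lower bounded* transformations, by keeping only the predictable sets whose return time has an integrable logarithm.
- Janvresse, Meyerovitch, Roy and de la Rue [JMRR] extended the existence of a largest zero entropy factor to *quasi finite* transformations, using Poisson suspensions and a comparison of three entropies. See also Roy [R] for Poisson entropy.

The proof in [AP] relies on Krengel's predictability lemma [K] and, for the passage to factors, on a theorem on the growth of ergodic sums [A, Theorem 2.4.1]. We replace these by two elementary observations.

- A set has log-integrable return time exactly when the reciprocal of its hitting time is integrable over $X$ (§2). The closure properties of these sets are then immediate, and the passage to factors is a one-line estimate.
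- Among points with return time $k$, being a full preimage under $T^k$ is the same as being a full preimage under the induced map (§3). This carries predictability in both directions.

In §4 we write down the Pinsker algebra by a formula and read off all parts of the theorem together. The ring property is a consequence rather than a step. The proof is complete at that point; §5 is a supplement on the quasi finite case.

Several ingredients have antecedents. The conclusions of §2 appear, with other proofs, in [AP, Proposition 2.2]. The propositions of §3 are versions of Krengel's predictability lemma, proved here directly, and Proposition 3.2 is also related to Parry's comparison of his entropy with Krengel's [Pa]. Inducing on the union of two predictable sets, and building a factor over the Pinsker algebra of an induced map, are both ideas from the proof in [AP].

## §1 Entropy

### Probability preserving transformations

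Let $(\Omega,\mathcal A,P,S)$ preserve a probability. For a countable partition $\gamma$, put $\gamma_k^\infty:=\sigma(S^{-n}\gamma:n\ge k)$. We use three standard facts, none of which requires invertibility (see [Pa], [Pi]).

- **Gibbs' inequality.** If $u$ takes countably many values, and $q\ge0$ is a weight on these values with total mass at most $1$, then the partition by $u$ has entropy at most $\int\log\frac1{q(u)}\,dP$.
- **Generator theorem.** If $H(\gamma)<\infty$, then $h(S,\gamma_0^\infty)=H(\gamma\mid\gamma_1^\infty)$.
- **Pinsker's theorem.** The $S$-predictable sets form a $\sigma$-algebra $\mathcal P_S$ with $S^{-1}\mathcal P_S\subset\mathcal P_S$. A $\sigma$-algebra $\mathcal D$ with $S^{-1}\mathcal D\subset\mathcal D$ has $h(S,\mathcal D)=0$ iff $\mathcal D\subset\mathcal P_S$.

### Induced transformations

For $F\in\mathcal F$, define the *hitting time* on all of $X$ by
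$$\varphi_F(x):=\min\{n\ge1:T^nx\in F\},\qquad \min\emptyset:=\infty .$$
Suppose $F\in\mathcal F_+$. Then $\varphi_F<\infty$ a.e., and the induced map $T_Fx:=T^{\varphi_F(x)}x$ on $F$ is ergodic and preserves $m|_F$. Entropies on $F$ refer to the normalized measure. We write $\mathcal P_F:=\mathcal P_{T_F}$, and $\rho_F$ for the partition of $F$ by the values of $\varphi_F$.

Let $\varphi_F^{(k)}:=\sum_{j<k}\varphi_F\circ T_F^j$ be the time of the $k$-th return. For $A\subset F$ and $n\ge0$,
$$F\cap T^{-n}A=\bigcup_{k=0}^n\,[\varphi_F^{(k)}=n]\cap T_F^{-k}A, \tag{$\star$}$$
because a visit to $A$ is a visit to $F$.

### Krengel entropy

A *factor* is a $\sigma$-finite $\sigma$-algebra $\mathcal C\subset\mathcal B$ with $T^{-1}\mathcal C\subset\mathcal C$. Here $\sigma$-finiteness follows as soon as $\mathcal C$ contains a set of $\mathcal F_+$, since the preimages of that set cover $X$.

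Write $\mathcal C\cap F:=\{C\cap F:C\in\mathcal C\}$. If $F\in\mathcal C\cap\mathcal F_+$, then $\varphi_F$ is $\mathcal C$-measurable and $T_F^{-1}(\mathcal C\cap F)\subset\mathcal C\cap F$. The *Krengel entropy* of $\mathcal C$ is
$$\underline h(T,\mathcal C):=m(F)\,h(T_F,\mathcal C\cap F).$$
By Abramov's formula, this does not depend on the choice of $F$ [K]. So by Pinsker's theorem, for any $F\in\mathcal C\cap\mathcal F_+$,
$$\underline h(T,\mathcal C)=0\iff\mathcal C\cap F\subset\mathcal P_F. \tag{$\mathfrak Z$}$$

## §2 Log lower boundedness

Let
$$\mathcal F_{\log}:=\Big\{A\in\mathcal F:\int_A\log\varphi_A\,dm<\infty\Big\},$$
null sets included. The transformation $T$ is *log lower bounded* (LLB) if $\mathcal F_{\log}$ has a non-null member.

- If $A\in\mathcal F_{\log}$ is non-null, then $H(\rho_A)<\infty$, by Gibbs' inequality with $q(n)=\frac1{n(n+1)}$.

**Proposition 2.1.** *A set $A\in\mathcal F$ belongs to $\mathcal F_{\log}$ iff $1/\varphi_A\in L^1(m)$. Hence $\mathcal F_{\log}$ is closed under measurable subsets, finite unions and $T^{-1}$.*

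*Proof.* We have $[\varphi_A=1]=T^{-1}A$ and $[\varphi_A=k+1]=T^{-1}([\varphi_A=k]\setminus A)$. Induction gives the classical identity $m([\varphi_A=k])=m(A\cap[\varphi_A\ge k])$. Therefore
$$\int_X\frac{dm}{\varphi_A}=\int_A\Big(1+\frac12+\dots+\frac1{\varphi_A}\Big)\,dm .$$
The last integrand lies between $\log\varphi_A$ and $1+\log\varphi_A$, which proves the criterion. The closure properties follow from
$$1/\varphi_{A\cup B}=\max(1/\varphi_A,\,1/\varphi_B),\qquad \varphi_{T^{-1}A}=\varphi_A\circ T.\qquad\square$$

**Proposition 2.2.** *If $T$ is LLB, then every factor $\mathcal C$ is generated by $\mathcal C\cap\mathcal F_{\log}$.*

*Proof.* Take a non-null $A\in\mathcal F_{\log}$, and $c>0$ such that $B:=[E(1_A\mid\mathcal C)>c]$ is non-null. Then $B\in\mathcal C$ and $m(B)\le m(A)/c$. Since $\varphi_B$ is $\mathcal C$-measurable and $A\cap B\in\mathcal F_{\log}$,
$$c\int_B\log\varphi_B\,dm\le\int_{A\cap B}\log\varphi_B\,dm\le\int_{A\cap B}\log\varphi_{A\cap B}\,dm<\infty .$$
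So $B\in\mathcal F_{\log}$. Any $C\in\mathcal C$ is the union of the sets $C\cap T^{-n}B$ $(n\ge0)$, and these lie in $\mathcal C\cap\mathcal F_{\log}$. $\square$

## §3 Predictability

**Lemma 3.1.** *Let $\mathcal C$ be a factor and $F\in\mathcal C\cap\mathcal F_+$.*

(a) *If $T^{-1}\mathcal C=\mathcal C$, then $T_F^{-1}(\mathcal C\cap F)=\mathcal C\cap F$.*

(b) *If $T_F^{-1}(\mathcal C\cap F)=\mathcal C\cap F$, then $F\in T^{-1}\mathcal C$.*

*Proof.* Put $F_k:=F\cap[\varphi_F=k]\in\mathcal C$. For measurable $B\subset F_k$ and $D\subset F$,
$$B=T^{-k}D\iff B=T_F^{-1}D. \tag{$\diamond$}$$
Indeed, $T^k$ and $T_F$ agree on $B$, so $B$ lies in one of these preimages iff it lies in the other. Both preimages have the same finite measure $m(D)$, so if $B$ fills one, it fills the other.

(a) It suffices to treat $B\in\mathcal C\cap F_k$. As $\mathcal C=T^{-k}\mathcal C$, we have $B=T^{-k}D$ with $D\in\mathcal C$. As $B\subset T^{-k}F$, we may replace $D$ by $D\cap F$. Now $(\diamond)$ gives $B=T_F^{-1}D$.

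(b) Write $F_k=T_F^{-1}D_k$ with $D_k\in\mathcal C\cap F$. By $(\diamond)$, $F=\bigcup_{k\ge1}T^{-k}D_k\in T^{-1}\mathcal C$. $\square$

**Proposition 3.2.** *In a factor of zero entropy, every set of finite measure is predictable.*

*Proof.* Let $A\in\mathcal F_+$ belong to such a factor, and put $\mathcal C:=\sigma(T^{-n}A:n\ge0)$. By $(\mathfrak Z)$, each $B\in\mathcal C\cap A$ is $T_A$-predictable, so it lies in $T_A^{-1}(\mathcal C\cap A)$. By Lemma 3.1(b), $A\in T^{-1}\mathcal C=\sigma(T^{-n}A:n\ge1)$. $\square$

**Proposition 3.3.** *If $A,F\in\mathcal P\cap\mathcal F_{\log}$ and $m(F)>0$, then the factor $\mathcal C:=\sigma(T^{-n}A,\,T^{-n}F:n\ge0)$ has zero entropy.*

*Proof.* Let $C:=A\cup F\in\mathcal F_{\log}$, and let $\gamma$ be the partition of $C$ by the values of $(1_A,1_F,\varphi_C)$. Then $H(\gamma)\le\log3+H(\rho_C)<\infty$.

Form $\gamma_k^\infty$ using $T_C$. The atoms of $\gamma$ lie in $\mathcal C$. Conversely, $(\star)$ applied on $C$ puts the sets $C\cap T^{-n}A$ and $C\cap T^{-n}F$ in $\gamma_0^\infty$. Thus $\mathcal C\cap C=\gamma_0^\infty$.

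Predictability of $A$ and $F$ gives $T^{-1}\mathcal C=\mathcal C$. By Lemma 3.1(a), $\gamma_1^\infty=\gamma_0^\infty$. Hence $h(T_C,\mathcal C\cap C)=H(\gamma\mid\gamma_1^\infty)=0$. $\square$

## §4 Pinsker algebra

Put $\mathcal F_\Pi:=\mathcal P\cap\mathcal F_{\log}$.

**Theorem 4.1** (Aaronson and Park). *Let $T$ be LLB.*

(i) *$\mathcal F_\Pi$ is a ring, and $\mathcal F_\Pi\cap F=\mathcal P_F$ for every non-null $F\in\mathcal F_\Pi$.*

(ii) *If $\mathcal F_\Pi$ has a non-null member, then $\sigma(\mathcal F_\Pi)$ is a factor of zero entropy which contains every factor of zero entropy.*

*Proof.* If $\mathcal F_\Pi$ consists of null sets, there is nothing to prove. Otherwise fix any non-null $F\in\mathcal F_\Pi$ and define
$$\Pi:=\{B\in\mathcal B:\ F\cap T^{-n}B\in\mathcal P_F\ \text{ for all }n\ge0\}.$$
This is a $\sigma$-algebra with $T^{-1}\Pi\subset\Pi$.

¶1 *$\mathcal F_\Pi\subset\Pi$.*

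If $A\in\mathcal F_\Pi$, then $A$ and $F$ lie in a zero entropy factor $\mathcal C$, by Proposition 3.3. By $(\mathfrak Z)$, $F\cap T^{-n}A\in\mathcal C\cap F\subset\mathcal P_F$ for all $n\ge0$.

¶2 *$\Pi$ is a factor of zero entropy, and $\Pi\cap F=\mathcal P_F$.*

By ¶1, $F\in\Pi$, so $\Pi$ is a factor. By its definition $\Pi\cap F\subset\mathcal P_F$, so it has zero entropy. This inclusion also shows that $\varphi_F|_F$ is $\mathcal P_F$-measurable, and then $(\star)$ gives $\mathcal P_F\subset\Pi$.

¶3 *If $\mathcal C$ is a factor of zero entropy, then $\mathcal C\cap\mathcal F_{\log}\subset\mathcal F_\Pi$ and $\mathcal C\subset\sigma(\mathcal F_\Pi)$.*

The first inclusion is Proposition 3.2. The second follows from it by Proposition 2.2.

Taking $\mathcal C=\Pi$ in ¶3 and using ¶1, we obtain
$$\Pi=\sigma(\mathcal F_\Pi),\qquad \mathcal F_\Pi=\Pi\cap\mathcal F_{\log}.$$
The first equality, with ¶2 and ¶3, gives (ii). The second exhibits $\mathcal F_\Pi$ as the intersection of two rings. Since $\mathcal F_{\log}$ contains all measurable subsets of $F$, it also gives $\mathcal F_\Pi\cap F=\Pi\cap F=\mathcal P_F$. This proves (i). $\square$

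**Remarks.**

1) By Propositions 2.2 and 3.2, the hypothesis of (ii) holds whenever the LLB transformation $T$ has some factor of zero entropy.

2) Since $\Pi$ is generated by predictable sets, $T^{-1}\Pi=\Pi$. So the theorem also holds if factors are required to be strictly invariant.

## §5 Quasi finite transformations

Let $\mathcal Q$ consist of the null sets and the sets $A\in\mathcal F_+$ with $H(\rho_A)<\infty$. The transformation $T$ is *quasi finite* if $\mathcal Q$ has a non-null member. Both $\mathcal Q$ and $\mathcal P$ are closed under $T^{-1}$.

The existence of the maximal factor below is due, for invertible $T$, to [JMRR]. To obtain it by our method, we induce on intersections in place of unions.

**Theorem 5.1.** *Let $T$ be quasi finite, with some factor of zero entropy. Then $\sigma(\mathcal P\cap\mathcal Q)$ is the largest such factor, and its trace on each non-null $F\in\mathcal P\cap\mathcal Q$ is $\mathcal P_F$.*

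*Proof.*

¶1 *Let $A\in\mathcal Q$, and let $B\subset A$ be non-null. Let $\psi$ be the return time of $T_A$ to $B$. The partition $\beta(A,B)$ of $B$ by the words $w:=(\varphi_A\circ T_A^j)_{0\le j<\psi}$ has finite entropy. In particular $B\in\mathcal Q$.*

We adapt the use of Kac's formula in [AP, §2]. The formula states that
$$\int_B\sum_{j<\psi}f\circ T_A^j\,dm=\int_Af\,dm\qquad(f\ge0).$$
Let $p$ be the distribution of $\varphi_A$ on $A$. The weights $q(n_1,\dots,n_r):=\prod_{j=1}^r\frac{p(n_j)}2$, over all $r\ge1$, sum to $1$. By Kac's formula,
$$\int_B\log\tfrac1{q(w)}\,dm=m(A)\big(\log2+H(\rho_A)\big)<\infty .$$
Gibbs' inequality gives $H(\beta(A,B))<\infty$. Finally, $\beta(A,B)$ refines $\rho_B$, since $\varphi_B$ is the sum of the letters of $w$.

¶2 *If $A,F\in\mathcal P\cap\mathcal Q$ and $m(F)>0$, then $F\cap T^{-n}A\in\mathcal P_F$ for all $n\ge0$.*

Replacing $A$ by $T^{-n}A$, we may assume $n=0$. We may also assume that $C:=A\cap F$ is non-null. Let $\mathcal C:=\sigma(T^{-j}A,\,T^{-j}F:j\ge0)$ and $\gamma:=\beta(A,C)\vee\beta(F,C)$.

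The partition $\gamma$ is $\mathcal C$-measurable and has finite entropy. It records $\varphi_C$, together with all visits to $A$ and to $F$ before the return to $C$. Hence $\mathcal C\cap C=\gamma_0^\infty$ under $T_C$. As $T^{-1}\mathcal C=\mathcal C$, Lemma 3.1(a) gives $\gamma_1^\infty=\gamma_0^\infty$, so $\mathcal C$ has zero entropy. By $(\mathfrak Z)$, $C\in\mathcal P_F$.

¶3 *Every factor $\mathcal C$ of zero entropy is generated by $\mathcal C\cap\mathcal Q$.*

Take a non-null $Q\in\mathcal Q$ and put $A:=\bigcup_{j=0}^NT^{-j}Q$. Then $\varphi_A=\max(1,\varphi_Q-N)$, which equals $1$ on $A\setminus Q$. So $A\in\mathcal Q$. These sets increase to $X$ with $N$, so we can fix $N$ such that
$$B:=[E(1_A\mid\mathcal C)>\tfrac23]\in\mathcal C\cap\mathcal F_+ .$$
Put $G:=A\cap B$. By ¶1, $G\in\mathcal Q$.

Let $D:=B\cap[\varphi_B=n]$. By $(\mathfrak Z)$, $D=T_B^{-1}D'$ for some $D'\in\mathcal C\cap B$. Therefore
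$$m(D\cap G)\ge\tfrac23m(D),\qquad m(D\cap T_B^{-1}G)=m(D'\cap G)\ge\tfrac23m(D).$$
On $G\cap T_B^{-1}G$ we have $\varphi_G=\varphi_B$. It follows that
$$m(B\cap[\varphi_B=n])\le3\,m(G\cap[\varphi_G=n])\qquad(n\ge1).$$
Gibbs' inequality, with $q$ the distribution of $\varphi_G$ on $G$, now gives $B\in\mathcal Q$. By ¶1, each $C\in\mathcal C$ is the union of the sets $C\cap T^{-j}B\in\mathcal C\cap\mathcal Q$ $(j\ge0)$.

¶4 *Conclusion.*

By ¶3 and Proposition 3.2, every zero entropy factor lies in $\sigma(\mathcal P\cap\mathcal Q)$. In particular $\mathcal P\cap\mathcal Q$ has a non-null member. Fix any such $F$ and define $\Pi$ as in §4. By ¶2, $\mathcal P\cap\mathcal Q\subset\Pi$. As in ¶2 of §4, $\Pi$ is a zero entropy factor with $\Pi\cap F=\mathcal P_F$. Hence $\Pi=\sigma(\mathcal P\cap\mathcal Q)$. $\square$

## References

[A] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

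[AP] J. Aaronson and K. K. Park, *Predictability, entropy and information of infinite transformations*, Fund. Math. 206 (2009), 1–21. Numbering follows the 2007 preprint, arXiv:0705.2148.

[JMRR] É. Janvresse, T. Meyerovitch, E. Roy and T. de la Rue, *Poisson suspensions and entropy for infinite transformations*, Trans. Amer. Math. Soc. 362 (2010), 3069–3094.

[K] U. Krengel, *Entropy of conservative transformations*, Z. Wahrsch. Verw. Gebiete 7 (1967), 161–181.

[Pa] W. Parry, *Entropy and Generators in Ergodic Theory*, Benjamin, 1969.

[Pi] M. S. Pinsker, *Dynamical systems with completely positive or zero entropy*, Dokl. Akad. Nauk SSSR 133 (1960), 1025–1026.

[R] E. Roy, *Poisson-Pinsker factor and infinite measure preserving group actions*, Proc. Amer. Math. Soc. 138 (2010), 2087–2094.
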